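\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\supp}{\operatorname{supp}}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Whitney classes and $L$-classes in bivariant theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\ra Y$ be a continuous semialgebraic or subanalytic map. A mod $2$ constructible function on $X$ which satisfies the local Euler condition over $Y$ has Whitney homology classes on every fiber. When $f$ is piecewise linear, Fulton and MacPherson assemble them into a class in the bivariant homology of $f$. A general $f$ cannot be triangulated, and there only a partial theory is known, in which $Y$ is a homology manifold. We prove that the bivariant Whitney class exists and is unique for all $f$, with no condition on $X$ or $Y$. The same argument extends the $L$-class of self-dual complexes to a bivariant class. Both results hold in every o-minimal structure on the real field.
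\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{The Whitney classes.}
Let $X\subset\br^N$ be a locally compact subanalytic set, and let $\alpha:X\ra\bz_2$ be a constructible function. We write $\int$ for integration against the Euler characteristic with compact supports, taken mod $2$. The dual of $\alpha$ is the function
\[D\alpha(x)=\int_{B_\epsilon(x)\cap X}\alpha,\]
where $B_\epsilon(x)$ is a small open ball. We call $\alpha$ an \emph{Euler function} if $D\alpha=\alpha$. Sullivan \cite{Sul} showed that $1_X$ is an Euler function when $X$ is a real analytic variety, and he attached Whitney homology classes to such an $X$. Fu and McCrory \cite{FuM} defined classes $w_*(\alpha)$ for compactly supported subanalytic Euler functions. These commute with push-forward, and $w_*(1_M)=w(M)\cap[M]$ for a closed manifold $M$.

Now let $f:X\ra Y$ be a map. The function $\alpha$ satisfies the \emph{local Euler condition} over $Y$ if for every $x\in X$ and every small enough $\epsilon>0$ we have
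\begin{equation}\label{LE}
\int_{B_\epsilon(x)\cap f^{-1}(y)}\alpha=\alpha(x)\quad\text{for all }y\text{ close enough to }f(x).
\end{equation}
In the piecewise linear (PL) category these functions form a bivariant theory. Fulton and MacPherson \cite[\S I.6]{FM} proved that $w_*$ extends uniquely to a \emph{Grothendieck transformation} from this theory to bivariant homology $H^*(X\ra Y;\bz_2)$. This means a family of additive maps compatible with products, proper push-forwards and pull-backs.

Their construction uses a triangulation of $f$. Subanalytic sets can be triangulated, but even proper polynomial maps between them may have no triangulation.

\begin{prob}\label{probW}
Does the bivariant Whitney class exist for all semialgebraic or subanalytic maps? If so, is it unique?
\end{prob}

The closest earlier result is due to Sch\"urmann \cite{Sch1}, who lists the Whitney classes among the theories whose bivariant form is only partially known. Following work of Yokura on Chern classes, he obtains a \emph{partial} Grothendieck transformation, in which the target $Y$ must be a manifold or a homology manifold. The restriction is built into the method, which divides by $w_*(1_Y)$. We refer to \cite{SY} for a survey, which also covers the complex analogue studied by Brasselet \cite{Bra}.

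\subsection{The $L$-classes.}
Let $M$ be a closed oriented PL manifold. Thom \cite{Th2} defined the Hirzebruch class $L(M)$ through the signatures of generic fibers of maps from $M$ to spheres. Goresky--MacPherson \cite{GM} and Cappell--Shaneson \cite{CS} extended this definition to singular spaces. They obtain a rational homology class $L_*(F)$ for a self-dual constructible complex $F$.

The behavior of $L$-classes under transfer has been studied for special maps, such as bundles with manifold fibers \cite{Ban}. One can ask the question of Problem \ref{probW} for $L_*$. We do not know of an earlier bivariant $L$-class, even for PL maps.

\subsection{The main result.}
We solve Problem \ref{probW} and its analogue for $L$-classes. The word \emph{tame} below may be read as semialgebraic or as subanalytic; the general setting is in \S\ref{NC}.

For a tame map $X\ra Y$ we define in \S\ref{EF} a group $\F(X\ra Y)$ of functions which are Euler over $Y$. It contains all functions satisfying (\ref{LE}). If $X$ is closed in $Y\times\br^n$, then $H^*(X\ra Y)$ is the cohomology of $Y\times \br^n$ with supports in $X$, shifted by $n$.

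\begin{thm}\label{mainW}
There is a unique Grothendieck transformation
\[\omega:\F(X\ra Y)\ra H^*(X\ra Y;\bz_2)\]
on the category of all tame maps such that $\omega(1_M)=w(M)\cap[M]$ for every closed PL manifold $M$. This equality then holds for every tame topological manifold without boundary.

Moreover, let $X$ be closed in $Y\times\br^n$, and extend $\alpha\in\F(X\ra Y)$ by zero. Let $W$ be a compact PL manifold, and let $(g,h):W\ra Y\times\br^n$ be a tame map sending $\partial W$ outside $X$. Then for generic small $t\in\br^n$,
\begin{equation}\label{slice}
\<(g,h)^*\omega(\alpha)\cup w(W),[W]\>=\int_{x\in W}\alpha(g(x),h(x)+t).
\end{equation}
These numbers determine $\omega(\alpha)$.
\end{thm}

In \S\ref{PF} we define the group $\LL(X\ra Y)$ of complexes with a symmetric form which is perfect over $Y$ and has degree divisible by $4$.

\begin{thm}\label{mainL}
There is a unique Grothendieck transformation
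\[\ell:\LL(X\ra Y)\ra H^{4*}(X\ra Y;\bq)\]
on the category of all tame maps with the following property. For $k$ divisible by $4$ and $F\in\LL(\br^k\ra pt)$, the class $\ell(F)$ is $[\br^k]$ times the signature of a generic stalk of $F$.

For $X$ compact and $Y$ a point, $\ell$ is the $L$-class of Thom, Goresky--MacPherson and Cappell--Shaneson, up to their conventions on shifts and signs.
\end{thm}

We write $w_*$ and $L_*$ for $\omega$ and $\ell$ over a point.

\begin{coro}\label{VRR}
Let $f:X\ra Y$ be any tame map.
\begin{enumerate}
\item For $\alpha\in\F(X\ra Y)$ and $\beta\in\F(Y\ra pt)$ we have
\[w_*(\alpha f^*\beta)=\omega(\alpha)\cdot w_*(\beta).\]
For $F\in\LL(X\ra Y)$ and $E\in\LL(Y\ra pt)$ we have
\[L_*(F\otimes f^*E)=\ell(F)\cdot L_*(E).\]
\item Suppose that $X$ is locally tamely isomorphic over $Y$ to an open subset of $Y\times\br^d$. Then $\omega(1_X)=w(T_f)\cdot[f]$, where $T_f$ is the vertical tangent microbundle and $[f]$ is the orientation class.
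\item For PL maps, $\omega$ is the class of Fulton--MacPherson. In particular their class is invariant under subanalytic isomorphisms of maps.
\end{enumerate}
\end{coro}

Our strategy is to take (\ref{slice}) as the definition, so that the singular base is only seen through maps from manifolds. Defining a cohomology class by a function on bordism goes back to Thom \cite{Th2} and Sullivan (see \cite{MS}). Bordism was applied to Whitney classes of Euler spaces by Akin \cite{Aki} and Matsui \cite{Mat}. We replace transversality by generic translations in $\br^n$, and we prove the product formula by an explicit homotopy. The proof of uniqueness follows the three steps of \cite[p.~70]{FM}.

\subsection{The plan of the paper.}
The two bivariant theories are set up in \S\ref{EF} and \S\ref{PF}, and their generic values are studied in \S\ref{GV}. In \S\ref{CF} we attach a cohomology class to a family. Existence is proved in \S\ref{EX} and uniqueness in \S\ref{UN}. Appendix \ref{appA} collects what we use on bivariant homology and bordism. Appendix \ref{appB} contains the proof of Proposition \ref{local}.

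\subsection{Notations, Conventions and Preliminaries.}\label{NC}
\begin{itemize}
\item We fix an o-minimal structure on the real field. \emph{Tame} spaces and maps are those of one of the following two categories, fixed throughout.
\begin{itemize}
\item[(a)] Locally compact definable sets and continuous definable maps.
\item[(b)] Subsets of Euclidean spaces in which each point has a compact definable neighborhood, and continuous maps which are definable on such neighborhoods.
\end{itemize}
The semialgebraic category is of type (a). The subanalytic category is of type (b), for the structure $\br_{an}$. In type (b), constructibility of functions and sheaves is also a local condition.

\item Every tame space has a closed tame embedding in a Euclidean space. Every compact subset of a tame space has a relatively compact definable open neighborhood.

\item We use the following facts from \cite{vdD}. Definable sets can be triangulated compatibly with finitely many definable subsets. A continuous definable map is trivial over each piece of a finite definable partition of its target (Hardt's theorem). A closed definable subset is a definable retract of an open neighborhood. A locally compact definable set has a definable one-point compactification.

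\item For constructible functions and complexes we refer to \cite{Scha}, \cite{KS} and \cite[Ch.~2]{Sch2}. The push-forward of a function is its integral along the fibers. It satisfies Fubini's theorem, base change and the projection formula. The operator $D$ is local, independent of the embedding, and commutes with proper push-forward.

\item If $W$ is a manifold with boundary, $W^\circ$ is its interior. We have $D1_W=1_{W^\circ}$.

\item We treat two cases together. In case (W) the coefficient field is $\Lambda=\bz_2$, and we put $\kappa(W)=w(W)$ and $e(N)=\chi(N)$. In case (L) it is $\Lambda=\bq$, all manifolds are oriented, $\kappa(W)=L(W)$, and $e(N)$ is the signature. In both cases $e(N)=\<\kappa(N),[N]\>$ for a closed PL manifold $N$.

\item For $S$ closed in $P$ we put $H^*_S(P)=H^*(P,P\setminus S;\Lambda)$. A \emph{test manifold} for $(P,S)$ is a compact PL manifold $W$ with a tame map $g:(W,\partial W)\ra(P,P\setminus S)$.
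\end{itemize}

\section{Some properties of Euler functions and perfect forms.}

\subsection{Euler functions over a base.}\label{EF}
Let $f:X\ra Y$ be tame. For a tame map $Y'\ra Y$ we write $f':X'\ra Y'$ for the base change, and $\alpha'$ for the pull-back of a function $\alpha$ to $X'$.

We say that a constructible function $\alpha:X\ra\bz_2$ is \emph{Euler over} $Y$ if
\begin{equation}\label{defE}
D(\alpha'\,f'^*\beta)=\alpha'\,f'^*D\beta
\end{equation}
for every $Y'\ra Y$ and every constructible $\beta$ on $Y'$. These functions form the group $\F(X\ra Y)$. The definition imitates the description of universally locally acyclic sheaves by duality (see \cite{LZ}). It involves no embedding of $X$.

\begin{lemma}\label{Fbiv}
The groups $\F$ form a bivariant theory, with product $\alpha\cdot\beta=\alpha f^*\beta$ and the usual pull-back and proper push-forward.
\end{lemma}
\begin{proof}
Stability under pull-back is part of the definition. For a product, apply (\ref{defE}) first to $\alpha$ and then to $\beta$. For a proper push-forward, use base change, the projection formula and the fact that $D$ commutes with proper push-forward. The bivariant axioms are identities which hold for all constructible functions.
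\end{proof}

The next proposition compares (\ref{defE}) with the classical condition. We prove it in Appendix \ref{appB}.

\begin{prop}\label{local}
A constructible function satisfying (\ref{LE}) is Euler over $Y$.
\end{prop}

In particular $\F(X\ra pt)$ is the group of Euler functions on $X$, and $1_U\in\F(U\ra X)$ for every tame open subset $U\subset X$.

\begin{rem}
The support of an element of $\F$ need not be triangulable over the base. Let $\pi:\widetilde Y\ra Y=\br^2$ be the blow-up of the origin. Consider the sections $s_0=0$ and $s_1=|\pi|^2$ of $\widetilde Y\times\br\ra\widetilde Y$, and put $\alpha=s_{0,*}1+s_{1,*}1$. Both sides of (\ref{defE}) vanish over the origin, and they agree elsewhere. The support of $\alpha$ has pure dimension $2$, is generically finite over $Y$, and has a circle as a fiber. No simplicial map behaves in this way.
\end{rem}

\subsection{Perfect forms over a base.}\label{PF}
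All complexes are bounded constructible complexes of real vector spaces. For $f:X\ra Y$ put $\omega_f=f^!\br_Y$, and write $\omega_X$ when $Y$ is a point. A \emph{form of degree $d$ over $Y$} is a complex $F$ on $X$ with a symmetric morphism $F\otimes F\ra\omega_f[-d]$.

Forms can be pulled back, since the pull-back of $\omega_f$ to $X'$ maps canonically to $\omega_{f'}$. For $g:Y\ra Z$, the canonical map $\omega_f\otimes f^*\omega_g\ra\omega_{gf}$ gives a product $F\cdot E=F\otimes f^*E$, under which degrees add. For $f$ proper, the trace $Rf_*\omega_{gf}\ra\omega_g$ gives a push-forward.

We say that $F$ is \emph{perfect over} $Y$ if for every $Y'\ra Y$ and every perfect pairing $G_1\otimes G_2\ra\omega_{Y'}$, the induced pairing
\[(F'\otimes f'^*G_1)\otimes(F'\otimes f'^*G_2)\ra\omega_{X'}[-d]\]
is perfect. Over a point this is ordinary self-duality, because Verdier duality commutes with external products of constructible complexes. An oriented manifold $M$ without boundary gives a perfect form $\br_M\otimes\br_M\ra\omega_M[-\dim M]$ over a point, which we denote by $1_M$. For $U\subset X$ open, we write $1_U$ for the constant sheaf with its form of degree $0$ over $X$.

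Perfect forms are stable under the three operations. The argument is that of Lemma \ref{Fbiv}, with proper base change, the projection formula and Verdier duality for complexes.

Let $\LL(X\ra Y)$ be the direct sum over $d\in4\bz$ of the Grothendieck groups of isometry classes of perfect forms of degree $d$ under orthogonal sum. It is a bivariant theory, the axioms being given by the canonical isomorphisms for composition, base change and the projection formula.

A perfect form $F$ of degree $d$ on a point pairs $H^i(F)$ with $H^{d-i}(F)$. Its \emph{signature} $\sigma(F)$ is the signature on $H^{d/2}(F)$ if $4\mid d$, and is zero otherwise. We have
\begin{equation}\label{sigmult}
\sigma(F\otimes E)=\sigma(F)\sigma(E).
\end{equation}
Indeed, everything except the tensor product of the two middle cohomology groups is hyperbolic, and a tensor product of two skew forms has signature zero.

\subsection{Generic values.}\label{GV}
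From now on an \emph{object over} $Y$ means a function which is Euler over $Y$ in case (W), and a form which is perfect over $Y$ in case (L). We identify an object on a closed subset with its extension by zero. Thus an object can be pushed forward along any map which is proper on its support.

Let $B\subset\br^k$ be tame, open and convex, and let $\psi$ be an object on $B$ over a point. Call $t\in B$ \emph{generic} if $\psi$, or its cohomology in case (L), is locally constant near $t$. The \emph{value} of $\psi$ at a generic point is $\psi(t)$ in case (W). In case (L), if $\psi$ has degree $d$, the stalk $\psi_t$ is a perfect form of degree $d-k$, and the value is $\sigma(\psi_t)$.

\begin{lemma}\label{generic}
\begin{enumerate}
\item The value of $\psi$ is the same at all generic points. We denote it by $\gen(\psi)$.
\item For objects on $B\subset\br^k$ and $B'\subset\br^{k'}$ we have
\[\gen(\psi\boxtimes\psi')=\pm\gen(\psi)\gen(\psi'),\]
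with sign $+$ if $k$ and $k'$ are even.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The value is locally constant on the generic set. Triangulate a large compact convex polytope in $B$ compatibly with $\psi$. Its interior stays connected after removing the simplices of codimension at least $2$. So it is enough to compare two $k$-simplices $\tau_\pm$ with a common face $\tau_0$ of dimension $k-1$.

In case (W), on the open simplex $\tau_0$ we have
\[D\psi=\psi(\tau_0)+\psi(\tau_+)+\psi(\tau_-).\]
Since $D\psi=\psi$, we get $\psi(\tau_+)=\psi(\tau_-)$.

In case (L), the open star of $\tau_0$ is homeomorphic to $\br\times\br^{k-1}$, with $\tau_0=0\times\br^{k-1}$. The complex and its form are pulled back from the first factor. So we may assume $k=1$ and $\tau_0=0$. Let $i$ be the inclusion of $0$. The triangle
\[i^!\psi\ra\psi_0\ra\psi_+\oplus\psi_-\xrightarrow{+1}\]
is self-dual. The duality exchanges the first two terms, and it puts on the third term the difference of the forms of $\psi_+$ and $\psi_-$. Hence the image of $H^*(\psi_0)$ is its own orthogonal complement for this difference. Therefore $\sigma(\psi_+)=\sigma(\psi_-)$.

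(2) This is clear in case (W). In case (L) it follows from (\ref{sigmult}). A sign can arise only from interchanging odd shifts. If $k,k'$ are even and the two values are nonzero, then all the shifts are even.
\end{proof}

\section{Proof of the main result.}

In case (L), the dimensions $k,m,n$ of the Euclidean factors in this section are always divisible by $4$.

\subsection{The class of a family.}\label{CF}
Let $S$ be a closed tame subset of a tame space $P$. A \emph{family on} $(P,S)$ is an object $\phi$ over $P$, defined on a tame open neighborhood $\Omega$ of $P\times0$ in $P\times\br^k$, such that
\[\supp\phi\cap(P\times0)\subset S\times0.\]
Supports are closed by convention. In case (L) we require the degree of $\phi$ to be divisible by $4$.

Let $(W,g)$ be a test manifold for $(P,S)$. By compactness there is an open ball $B$ around $0$ such that $g(W)\times B\subset\Omega$ and $g(\partial W)\times B$ misses $\supp\phi$. Then $g^*\phi\cdot1_{W^\circ}$ is an object on $W^\circ\times B$ over a point, and the projection $\pi$ to $B$ is proper on its support. Define
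\begin{equation}\label{deflambda}
\psi_W=\pi_*(g^*\phi\cdot1_{W^\circ}),\qquad\lambda_\phi(W,g)=\gen(\psi_W).
\end{equation}
By Lemma \ref{generic} this number does not depend on $B$, nor does it change when $\Omega$ is shrunk. In case (L) it vanishes unless $4\mid\dim W$.

\begin{prop}\label{class}
There is a unique class $c(\phi)\in H^*_S(P)$ such that
\begin{equation}\label{defc}
\<g^*c(\phi)\cup\kappa(W),[W]\>=\lambda_\phi(W,g)
\end{equation}
for all test manifolds. It is additive in $\phi$, and in case (L) it lies in $H_S^{4*}(P)$. Moreover:
\begin{enumerate}
\item For a tame map $q:P'\ra P$ we have $c(q^*\phi)=q^*c(\phi)$.
\item Let $\phi,\phi'$ be families on $(P,S)$ and $(P,S')$. Their fiberwise product $\phi\boxtimes_P\phi'$, defined near $P\times 0$ in $P\times\br^k\times\br^{k'}$, satisfies
\[c(\phi\boxtimes_P\phi')=c(\phi)\cup c(\phi')\in H^*_{S\cap S'}(P).\]
\item If $\Phi$ is a family on $(P\times[0,1],S\times[0,1])$, then its restrictions to the two ends have the same class.
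\end{enumerate}
\end{prop}

We first record two properties of $\lambda_\phi$.

\begin{lemma}\label{bord}
\begin{enumerate}
\item Suppose that $(W,g)$ bounds. That is, there is a compact PL manifold $V$ containing $W$ as a codimension zero submanifold of $\partial V$, and a tame extension $G:V\ra P$ of $g$ which sends $\partial V\setminus W^\circ$ outside $S$. Then $\lambda_\phi(W,g)=0$.
\item Let $\phi'$ be a family on $(P',S')$, with a test manifold $(W',g')$. Then $\phi\boxtimes\phi'$ is a family on $(P\times P',S\times S')$, and
\[\lambda_{\phi\boxtimes\phi'}(W\times W',g\times g')=\lambda_\phi(W,g)\,\lambda_{\phi'}(W',g').\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $B$ so small that $G^*\phi$ is defined on $V\times B$ and its support misses $(\partial V\setminus W^\circ)\times B$.

In case (W), let $\psi_V$ be the push-forward of $G^*\phi$ from $V\times B$ to $B$. Apply (\ref{defE}) with $\beta=1_V$, and use $D1_V=1_V+1_{\partial V}$. After pushing forward we get
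\[D\psi_V=\psi_V+\psi_W.\]
Since $D\psi_V=\psi_V$ wherever $\psi_V$ is locally constant, $\gen(\psi_W)=0$.

In case (L), attach a collar $\partial V\times[0,1]$ to $V$, and extend $G$ constantly along it. So we may assume that $V$ has such a collar, with boundary at $0$. Let $\tau:V\ra[0,1]$ be the collar coordinate, extended by $1$. The map $\tau:V^\circ\ra(0,\infty)$ is proper. Pushing $G^*\phi\cdot1_{V^\circ}$ forward along $\tau\times id_B$ gives a perfect form on $(0,\infty)\times B$. Over $(0,1)\times B$ it is $1_{(0,1)}\boxtimes\psi_W$ up to sign. Over $(1,\infty)\times B$ it is zero. Lemma \ref{generic} gives $\gen(\psi_W)=0$.

(2) The object $\phi\boxtimes\phi'$ is a bivariant product of pull-backs of $\phi$ and $\phi'$, so it is an object over $P\times P'$. By Fubini's theorem or the K\"unneth formula, $\psi_{W\times W'}=\psi_W\boxtimes\psi_{W'}$. In case (L) the forms agree up to a sign, which is $+$ when $\dim W$ and $\dim W'$ are even. Now apply Lemma \ref{generic} (2). If one of the dimensions is odd, both sides of the assertion are zero.
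\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
The function $\lambda_\phi$ is additive under disjoint unions and vanishes on test manifolds which bound. Apply Lemma \ref{bord} (2) with $P'$ a point, $k'=0$ and $\phi'=1$. This gives
\[\lambda_\phi(W\times N,g\circ pr_W)=\lambda_\phi(W,g)\,e(N)\]
for every closed PL manifold $N$. So Lemma \ref{repr} provides a unique $c(\phi)$ satisfying (\ref{defc}). Additivity follows from uniqueness. In case (L), the part of $c(\phi)$ in degrees divisible by $4$ also satisfies (\ref{defc}), and hence equals $c(\phi)$.

(1) We have $\lambda_{q^*\phi}(W,g)=\lambda_\phi(W,q\circ g)$.

(2) By the K\"unneth formula, the products $W\times W'$ of test manifolds span the homology of $(P\times P,\,P\times P\setminus S\times S')$. By Lemma \ref{bord} (2) and the multiplicativity of $\kappa$, the classes $c(\phi\boxtimes\phi')$ and $c(\phi)\times c(\phi')$ give the same numbers (\ref{defc}) on these products. They are therefore equal, by the last sentence of Lemma \ref{repr}. Now apply (1) to the diagonal of $P$.

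(3) This follows from (1) and the homotopy invariance of cohomology.
\end{proof}

\subsection{The existence.}\label{EX}
Let $\alpha$ be an object on $X$ over $Y$, of degree divisible by $4$ in case (L). Choose a closed tame embedding $X\subset Y\times\br^n$ over $Y$. Define a family on $(Y\times\br^n,X)$ by
\[\alpha^\sharp((y,u),t)=\alpha(y,u+t),\qquad t\in\br^n.\]
More precisely, we pull $\alpha$ back along $Y\times\br^n\ra Y$ and then translate in the fibers. This description makes sense for forms, and it shows that $\alpha^\sharp$ is an object over $Y\times\br^n$. Put
\begin{equation}\label{defGamma}
\Gamma(\alpha)=c(\alpha^\sharp)\in H^*_X(Y\times\br^n)=H^{*-n}(X\ra Y).
\end{equation}
We take $\omega=\Gamma$ in case (W) and $\ell=\Gamma$ in case (L). Formula (\ref{slice}) is then (\ref{defc}).

\begin{prop}\label{groth}
The class $\Gamma(\alpha)$ is independent of the embedding, and $\Gamma$ is a Grothendieck transformation.
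\end{prop}
\begin{proof}
We use the descriptions $(H_1)$--$(H_3)$ of the operations given in \S\ref{appBH}. Compatibility with pull-backs is Proposition \ref{class} (1).

\emph{Step 1. Push-forwards.} Let $f:X\ra Y$ be a proper map over $Z$, and let $\alpha$ be an object on $X$ over $Z$. Choose closed embeddings $Y\subset Z\times\br^n$ and $X\subset Y\times\br^m$. Let $(W,(g,h))$ be a test manifold for $(Z\times\br^n,Y)$.

Since $f$ is proper, there is a cube $Q=[-C,C]^m$ such that, over a neighborhood of the image of $W$, the $\br^m$-coordinate of $X$ lies in $\frac12Q$. Then $W\times Q$ is a test manifold for $(Z\times\br^{n+m},X)$, and $\kappa(W\times Q)=\kappa(W)\times1$. By $(H_2)$ it suffices to prove
\begin{equation}\label{push}
\lambda_{\alpha^\sharp}(W\times Q)=\lambda_{(f_*\alpha)^\sharp}(W).
\end{equation}

Put $A=g^*\alpha\cdot1_{W^\circ}$. This is an object on $W^\circ\times\br^n\times\br^m$, whose points we write as $(x,u,v)$. The right side of (\ref{push}) is $\gen(\psi)$, where $\psi$ is the push-forward of $A$ along $t=u-h(x)$, over a small ball $B\subset\br^n$.

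The left side is the generic value of the push-forward of $A\boxtimes1_{Q^\circ}$ along
\[(x,u,v,v')\mapsto(t,s)=(u-h(x),\,v-v'),\]
over $B\times B'$ with $B'\subset\br^m$ a small ball. On the support of $A$ over $B$ we have $v\in\frac12Q$, so $v-s\in Q^\circ$ for all $s\in B'$. We may therefore replace the coordinate $v'$ by $s$. In case (L) this preserves the orientation, as $m$ is even. The push-forward is thus $\psi\boxtimes1_{B'}$, and (\ref{push}) follows.

\emph{Step 2. Independence of the embedding.} Two embeddings of $X$, in $Y\times\br^n$ and in $Y\times\br^m$, give a third one in $Y\times\br^{n+m}$. Step 1 for $f=id_X$ shows that the class defined by the third corresponds to the class defined by each of the first two.

\emph{Step 3. Products.} Let $\alpha$ be an object on $X$ over $Y$, and let $\beta$ be an object on $Y$ over $Z$. Choose closed embeddings $X\subset Y\times\br^n$ and $Y\subset Z\times\br^m$.

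Our coefficients lie in a field. So a class in $H^*_X(Z\times\br^m\times\br^n)$ is determined by its restrictions to the sets $O\times\br^n$, with $O\subset Z\times\br^m$ open, relatively compact and definable. Fix such an $O$, and replace $Y$ and $X$ by their parts over $O$. Choose a definable open neighborhood $N$ of $Y$ in $O$ and a definable retraction $r:N\ra Y$.

Put $P=N\times\br^n$, with projection $q:P\ra N$. By excision and $(H_3)$, we have to show that
\begin{equation}\label{prod}
c((\alpha\cdot\beta)^\sharp)=(r\times id)^*c(\alpha^\sharp)\cup q^*c(\beta^\sharp)\quad\text{in }H^*_X(P).
\end{equation}

For $p\in N$ and $s\in\br^m$, let $p+s$ be the translate of $p$ in $Z\times\br^m$. Consider
\begin{equation}\label{homotopy}
\Phi\big((p,u,\tau),(s,t)\big)=\alpha\big(r(p+\tau s),\,u+t\big)\cdot\beta(p+s),\qquad\tau\in[0,1].
\end{equation}
We check that this is a family on $(P\times[0,1],X\times[0,1])$.

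Let $\Omega_1\subset P\times[0,1]\times\br^m$ be the open set where the segment from $p$ to $p+s$ lies in $N$. The second factor of (\ref{homotopy}) is a pull-back of $\beta^\sharp$, so it is an object on $\Omega_1$ over $P\times[0,1]$. The first factor is the pull-back of $\alpha^\sharp$ along
\[\Omega_1\ra Y\times\br^n,\qquad(p,u,\tau,s)\mapsto(r(p+\tau s),u),\]
so it is an object on $\Omega_1\times\br^n$ over $\Omega_1$. We define $\Phi$ as their bivariant product. This also gives the meaning of (\ref{homotopy}) in case (L). At a point of $\supp\Phi$ with $s=t=0$ we have $p\in Y$ and $(r(p),u)\in X$, hence $(p,u)\in X$. So $\Phi$ is a family as claimed.

At $\tau=0$ the first factor does not involve $s$, and
\[\Phi_0=(r\times id)^*\alpha^\sharp\boxtimes_Pq^*\beta^\sharp.\]
At $\tau=1$ we use that the second factor is supported where $p+s\in Y$, and there $r(p+s)=p+s$. Hence $\Phi_1=(\alpha\cdot\beta)^\sharp$ near $P\times0$. Proposition \ref{class} now gives (\ref{prod}).
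\end{proof}

\begin{prop}\label{norm}
The transformations $\omega$ and $\ell$ satisfy the normalizations in Theorem \ref{mainW} and Theorem \ref{mainL}.
\end{prop}
\begin{proof}
In case (L), embed $\br^k$ in itself, and apply (\ref{defc}) with $W$ a point.

In case (W), let $M$ be a tame topological manifold without boundary, closed in $\br^n$. Let $(W,h)$ be a test manifold for $(\br^n,M)$, and consider
\[d:W^\circ\times M\ra\br^n,\qquad d(x,z)=z-h(x).\]
This map is proper over a small ball around $0$. By Hardt's theorem we can choose a smaller open ball $B$ inside it such that $E=d^{-1}(B)$ is homeomorphic to $T\times B$ over $B$. The fiber $T$ is a compact polyhedron, and $\lambda_{1_M^\sharp}(W,h)=\chi(T)$.

Since $E$ is a manifold, $T$ is a homology manifold. Let $u$ generate $H^n_c(B)$. We have $w(E)=Sq\,v(E)$, where the Wu class $v(E)$ is characterized by
\[\<Sq\,a,[E]\>=\<v(E)\cup a,[E]\>\quad\text{for }a\in H^*_c(E)=H^*(T)\otimes u.\]
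As $Sq\,u=u$, the class $v(E)$ restricts to the Wu class of $T$. By Poincar\'e duality on $T$, the top component of $Sq\,v(T)$ evaluates to $\chi(T)$ mod $2$. Therefore
\[\chi(T)=\<w(E)\cup d^*u,[E]\>=\<(w(W)\times w(M))\cup d^*u,[W\times M]\>.\]

In the last expression we may replace $u$ by the generator of $H^n_0(\br^n)$. The class $c\in H^*_M(\br^n)$ which is Alexander dual to $w(M)\cap[M]$ is obtained by pulling this generator back along $(y,z)\mapsto z-y$ and taking the slant product with $w(M)\cap[M]$. So the last expression is $\<h^*c\cup w(W),[W]\>$. By uniqueness in Proposition \ref{class}, $\omega(1_M)=c$.
\end{proof}

\subsection{The uniqueness.}\label{UN}
Let $\gamma$ be any Grothendieck transformation with the normalization of Theorem \ref{mainW} or of Theorem \ref{mainL}. In both cases $\gamma(1_{pt})=1$. Pulling back, we see that $\gamma$ sends the unit on every identity map to $1$.

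Let $j:U\ra X$ be an open embedding. Pull-back along $j$ is an isomorphism $H^*(U\ra X)\ra H^*(U\ra U)$, and it takes $\gamma(1_U)$ to $1$. So $\gamma(1_U)$ is the canonical class of $j$. By the product formula, $\gamma$ commutes with restriction to open subsets.

\begin{lemma}\label{point}
We have $\gamma=\Gamma$ on every map $X\ra pt$.
\end{lemma}
\begin{proof}
The group $H^*(X\ra pt)$ is dual to $H^*_c(X)$. So a class in it is determined by its restrictions to relatively compact definable open subsets, and we may assume that $X$ is definable.

\emph{Case (W).} We first reduce to compact $X$. Extend an Euler function $\alpha$ by zero to a function $\alpha^+$ on the one-point compactification. Then $D\alpha^++\alpha^+$ is supported at infinity. Its integral is zero, because $D$ commutes with proper push-forward. Hence $\alpha^+$ is an Euler function, and it restricts to $\alpha$.

Let $X$ be compact. Triangulate it so that $\alpha$ is constant on open simplices, and argue by induction on the dimension $d$ of $K=\supp\alpha$. The equality $D\alpha=\alpha$ on the $(d-1)$-simplices says that
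\[z=\sum_{\dim\sigma=d}\alpha(\sigma)\,\sigma\]
is a cycle. By Theorem \ref{thom} there are a closed PL $d$-manifold $W$ and a tame map $g:W\ra K$ with $g_*[W]=[z]$.

Near a generic point of a $d$-simplex $\sigma$, the map $g$ is a finite covering by Hardt's theorem. Its degree is $\alpha(\sigma)$ mod $2$. Hence the Euler function $\alpha+g_*1_W$ has support of dimension less than $d$. Since $\gamma$ and $\Gamma$ agree on $g_*1_W$, they agree on $\alpha$.

\emph{Case (L).} Let $F\in\LL(X\ra pt)$. The normalization gives $\gamma(1_{\br^m})=[\br^m]$, so $\gamma(F\boxtimes1_{\br^m})=\gamma(F)\times[\br^m]$. Let $U\subset X\times\br^m$ be a tame open subset and $q:U\ra\br^k$ a proper tame map. Restricting to $U$ and pushing forward, we get
\begin{equation}\label{thomformula}
\<q^*u,\gamma(F)\times[\br^m]\>=\gen\big(q_*((F\boxtimes1_{\br^m})|_U)\big),
\end{equation}
where $u$ is the orientation class in $H^k_c(\br^k)$.

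Fix $i$ divisible by $4$, and take $k=i+m$ with $m$ large. By Serre's theorem \cite{Ser}, $H^k_c(X\times\br^m;\bq)$ is spanned by the classes of based maps from the one-point compactification to $S^k$. By simplicial approximation we may take these maps to be tame. They are then given by pairs $(U,q)$ as above. Hence (\ref{thomformula}) determines $\gamma(F)$, and $\gamma(F)=\Gamma(F)$.
\end{proof}

Formula (\ref{thomformula}) is the rule by which $L$-classes are defined in \cite{Th2,GM,CS}. This proves the last assertion of Theorem \ref{mainL}. In particular, in both cases $\Gamma(1_M)=\kappa(M)\cap[M]$ for a closed PL manifold $M$, of dimension divisible by $4$ in case (L).

\begin{lemma}\label{detect}
Let $\delta\in H^*(X\ra Y;\Lambda)$. Suppose that $g^*\delta\cdot\Gamma(1_M)=0$ for every tame map $g:M\ra Y$ from a closed PL manifold. In case (L) we take $\delta\in H^{4*}$ and only use $M$ of dimension divisible by $4$. Then $\delta=0$.
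\end{lemma}
\begin{proof}
The product with $[M]$ is an isomorphism $H^*(X'\ra M)\ra H^*(X'\ra pt)$, and $\kappa(M)$ is invertible. So $g^*\delta=0$ for all such $g$.

View $\delta$ in $H^*_X(Y\times\br^n)$, and suppose that its component of degree $i$ is nonzero. By Theorem \ref{thom} there is a test manifold $(W,(g,h))$ of dimension $i$ with $(g,h)^*\delta\neq0$. Let $M$ be the double of $W$, and extend $g$ to $M$ by the folding map. Then $(g,h)$ factors as
\[W\xrightarrow{(incl,\,h)}M\times\br^n\xrightarrow{g\times id}Y\times\br^n.\]
So the base change of $\delta$ to $M$ is nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainW} and Theorem \ref{mainL}]
Existence is given by Propositions \ref{groth} and \ref{norm}. For uniqueness, let $\alpha$ be an element of $\F(X\ra Y)$ or $\LL(X\ra Y)$, and let $g:M\ra Y$ be as in Lemma \ref{detect}. By Lemma \ref{point},
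\[g^*\gamma(\alpha)\cdot\Gamma(1_M)=\gamma(g^*\alpha\cdot1_M)=\Gamma(g^*\alpha\cdot1_M)=g^*\Gamma(\alpha)\cdot\Gamma(1_M).\]
Lemma \ref{detect} gives $\gamma(\alpha)=\Gamma(\alpha)$.
\end{proof}

\begin{rem}
The uniqueness proof for $\omega$ works on every bivariant subtheory of $\F$ which contains the groups $\F(X\ra pt)$ and the elements $1_U$. So Theorem \ref{mainW} also holds for the subtheory generated by the functions satisfying (\ref{LE}).

In Lemma \ref{point} one may take $W$ to be a Nash manifold. Thus the normalization can equally be imposed on compact Nash manifolds, and on compact spaces $w_*$ is the class of \cite{FuM}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{VRR}]
(1) This is the product formula for $X\ra Y\ra pt$.

(2) Condition (\ref{defE}) is local on $X$, so $1_X$ is Euler over $Y$. Both sides of the formula commute with base change. By Lemma \ref{detect} we may assume that $Y$ is a closed PL manifold, and compare the two sides after multiplying by $w(Y)\cap[Y]$. Then $X$ is a topological manifold with $w(X)=w(T_f)\cup f^*w(Y)$. Both products equal $w(X)\cap[X]$, by (1) and Proposition \ref{norm}.

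(3) For PL maps and PL constructible functions, (\ref{LE}) is the condition of \cite{FM}. By Proposition \ref{local}, $\omega$ restricts to a normalized Grothendieck transformation on their theory. Their uniqueness theorem identifies it with their class.
\end{proof}

\appendix
\section{Background on two homology theories.}\label{appA}

\subsection{Bivariant homology.}\label{appBH}
We follow \cite[\S I.3]{FM}. Push-forwards are taken along proper maps, and pull-backs along all fiber squares. For a closed embedding $X\subset Y\times\br^n$ over $Y$, one puts
\[H^i(X\ra Y)=H^{i+n}_X(Y\times\br^n).\]
With rational coefficients we only use even degrees and even $n$, so no signs occur. The operations are as follows.

\begin{itemize}
\item[$(H_1)$] The pull-back along $g:Y'\ra Y$ is $(g\times id)^*$.

\item[$(H_2)$] Let $f:X\ra Y$ be proper over $Z$, with $Y\subset Z\times\br^n$ and $X\subset Y\times\br^m$. Then
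\[f_*:H^*_X(Z\times\br^n\times\br^m)\ra H^{*-m}_Y(Z\times\br^n)\]
is integration along $\br^m$. So for a test manifold $(W,g)$ of $(Z\times\br^n,Y)$, a large cube $Q\subset\br^m$ and $a\in H^*(W)$, we have
\[\<g^*f_*c\cup a,[W]\>=\<(g\times id)^*c\cup(a\times1),[W\times Q]\>.\]
For $f=id$, these maps identify the groups defined by different embeddings.

\item[$(H_3)$] Let $X\subset Y\times\br^n$ and $Y\subset Z\times\br^m$. Let $r:N\ra Y$ be a retraction of an open neighborhood of $Y$. The product of $a\in H^*_X(Y\times\br^n)$ and $b\in H^*_Y(Z\times\br^m)$ is
\[(r\times id)^*a\cup pr_N^*b\in H^*_X(N\times\br^n)=H^*_X(Z\times\br^{m+n}).\]
It is compatible with restriction to open subsets of $Z\times\br^m$.
\end{itemize}

The group $H^{-i}(X\ra pt)$ is the $i$-th Borel--Moore homology group. If $M$ is a $\Lambda$-oriented manifold, the product with $[M]$ is an isomorphism $H^*(X\ra M)\ra H^*(X\ra pt)$ by Alexander duality.

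\subsection{Bordism.}
Let $S$ be a closed tame subset of a tame space $P$. Let $\mathcal B_*$ be PL bordism tensored with $\Lambda$, unoriented in case (W) and oriented in case (L). It is a multiplicative homology theory \cite{Wil}.

The group $\mathcal B_*(P,P\setminus S)$ can be computed with tame maps and tame bordisms. Indeed, the image of a compact polyhedron lies in a definable open subset of $P$. That subset is a definable retract of an open subset of the ambient Euclidean space. Approximate a continuous map by a PL map to this open set, and compose with the retraction. The result is tame. Conditions of mapping a compact set outside $S$ are open, and two close tame maps are tamely homotopic through the retraction of the linear homotopy.

\begin{thm}[Thom \cite{Th1}; Conner--Floyd \cite{CF}]\label{thom}
The classes $g_*[W]$ of test manifolds span $H_*(P,P\setminus S;\Lambda)$. If the classes $g_{i,*}[W_i]$ form a basis, then the $(W_i,g_i)$ form a basis of $\mathcal B_*(P,P\setminus S)$ as a module over $\mathcal B_*(pt)$.
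\end{thm}

The first assertion holds already for smooth manifolds. It forces the multiplicative Atiyah--Hirzebruch spectral sequence of $\mathcal B_*$ to degenerate, and this gives the second assertion for PL bordism.

\begin{lemma}\label{repr}
Let $\lambda$ assign an element of $\Lambda$ to every test manifold for $(P,S)$. Suppose that $\lambda$ is additive under disjoint unions, vanishes on test manifolds which bound, and satisfies
\[\lambda(W\times N,g\circ pr_W)=\lambda(W,g)\,e(N)\]
for every closed PL manifold $N$. Then there is a unique $c\in H^*_S(P)$ with
\[\lambda(W,g)=\<g^*c\cup\kappa(W),[W]\>\]
for all $(W,g)$. A class $c$ is determined by these numbers for any collection of test manifolds whose fundamental classes span the homology.
\end{lemma}
\begin{proof}
Choose $(W_i,g_i)$ whose fundamental classes form a basis. The class $g_{i,*}(\kappa(W_i)\cap[W_i])$ differs from $g_{i,*}[W_i]$ by terms of lower degree, so these classes also form a basis. The homology vanishes in large degrees, and its dual is $H^*_S(P)$. Hence exactly one $c$ satisfies the formula for all $(W_i,g_i)$. This proves both uniqueness assertions.

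Both sides of the formula are linear functions on $\mathcal B_*(P,P\setminus S)$. For the right side this holds because $\kappa(V)$ restricts to $\kappa(\partial V)$. Both sides are multiplied by $e(N)$ when $W$ is replaced by $W\times N$. By Theorem \ref{thom} they agree everywhere.
\end{proof}

\section{Proof of Proposition \ref{local}}\label{appB}

\begin{proof}[Proof of Proposition \ref{local}]
Let $\alpha$ satisfy (\ref{LE}). Let $g:Y'\ra Y$ be tame, and let $\beta$ be constructible on $Y'$. Put $\varphi=\alpha'f'^*\beta$ on $X'\subset X\times Y'$, and fix a point $x'=(x,y')$ of $X'$.

\emph{Step 1.} We claim that there is $c>0$ such that
\begin{equation}\label{box}
D\varphi(x')=\int_{X'\cap(B_\epsilon(x)\times B_\delta(y'))}\varphi\qquad\text{for all }\epsilon,\delta\in(0,c).
\end{equation}
The point is that $\delta$ may be arbitrarily small compared with $\epsilon$.

Take a compact definable neighborhood $K$ of $x'$. Define $\rho:K\ra\br^2$ by $\rho(a,b)=(|a-x|,|b-y'|)$, and put $\psi=\rho_*(\varphi|_K)$. The map $\rho$ is proper and $\rho^{-1}(0)=\{x'\}$, so $D\psi(0)=D\varphi(x')$. By Fubini's theorem, for small $\epsilon,\delta$ the right side of (\ref{box}) is the integral of $\psi$ over the box $[0,\epsilon)\times[0,\delta)$.

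Choose a cell decomposition of the plane compatible with $\psi$ and the coordinate axes. Small boxes miss the cells whose closure does not contain $0$. By the monotonicity theorem, every other cell of the closed quadrant has one of the following forms near $0$:
\begin{itemize}
\item the origin;
\item an interval $\{0\}\times(0,c)$;
\item the graph of a continuous function $\eta$ on $(0,c)$ which tends to $0$ at $0$, and is either zero or strictly increasing;
\item the open band between such a graph and a continuous function $\eta'>\eta$, where $\eta'=\infty$ is allowed.
\end{itemize}
Each of these meets every small box in a single nonempty cell. Indeed, the set $\{a\in(0,\epsilon):\eta(a)<\delta\}$ is a nonempty open interval. Over it the graph remains a graph, and the band becomes $\eta<b<\min(\eta',\delta)$.

Hence the indicator function of each such cell has integral $1$ over the box. Its dual also takes the value $1$ at $0$, as the germ of the cell is a point, an open half-branch or an open sector. Summing over the cells proves (\ref{box}).

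\emph{Step 2.} Fix $\epsilon<c$ for which (\ref{LE}) holds at $x$. Then choose $\delta<c$ so small that (\ref{LE}) holds for all $y\in g(B_\delta(y')\cap Y')$, and that $B_\delta(y')$ computes $D\beta(y')$. By (\ref{box}) and Fubini's theorem,
\begin{align*}
D\varphi(x')&=\int_{b\in B_\delta(y')\cap Y'}\beta(b)\left(\int_{B_\epsilon(x)\cap f^{-1}(g(b))}\alpha\right)\\
&=\alpha(x)\int_{B_\delta(y')\cap Y'}\beta=\alpha(x)\,D\beta(y').
\end{align*}
This is (\ref{defE}) at $x'$.
\end{proof}

\end{document}
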